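\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Simple curves from multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that the count of simple closed
geodesics up to length $L$ has order $L^{6g-6+2b+2c}$ on every
hyperbolic surface with genus $g$, $b$ geodesic boundary components and
$c$ cusps. The proof encodes each multicurve, up to bounded ambiguity,
in one simple closed geodesic which spirals around its components.
\end{abstract}

\maketitle

Fix a connected orientable hyperbolic surface $S$ of finite area, with
genus $g$, $b$ geodesic boundary components and $c$ cusps, and put
$d=6g-6+2b+2c$. We assume $d>0$, since otherwise $S$ is a pair of pants
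and has no simple closed geodesic in its interior. Write $\N(L)$ for the
number of simple closed geodesics whose length is at most $L$. Our aim is
a direct proof that
\begin{equation}\label{main}
c_1L^{d}\le \N(L)\le c_2L^{d}
\end{equation}
for all large $L$, where $c_1,c_2>0$ depend only on $S$.

We first recall the history of this estimate. A \emph{multicurve} is a
nonempty collection of disjoint simple closed geodesics in the interior
of $S$, with positive integer weights. Its length is the weighted sum of
their lengths. By the work of Dehn and Thurston \cite{FLP,PH},
multicurves are lattice points in a cone of dimension $d$, so the number
$\M(L)$ of multicurves of length at most $L$ has order $L^d$. This gives
the upper bound in \eqref{main}. The difficulty is the lower bound,
because the coordinates of a multicurve do not readily show whether it is
a single curve.

Early work on the question is due to Rees \cite{Rees}, to Birman and
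Series \cite{BS}, and, for the punctured torus, to McShane and Rivin
\cite{MR}. The estimate \eqref{main} is the main theorem of Rivin's paper
\cite{Riv}, which glues systems of arcs by induction on the topology and
estimates how many gluings are connected. Recently V.~He \cite{He} has
pointed out a gap in that last step, and has filled it by means of an
independence theorem for square-tiled surfaces.

The other proofs known to us go through Mirzakhani's stronger theorem
\cite{Mir} that $\N(L)/L^d$ has a positive limit. Her argument, like its
shortened version in \cite{Riv2}, uses Weil--Petersson volumes and the
ergodicity of the mapping class group action on measured laminations.
Erlandsson and Souto \cite{ES} combine this ergodicity with geodesic
currents. Eskin, Mirzakhani and Mohammadi \cite{EMM} obtain an error term
from exponential mixing of the Teichm\"uller flow.

The proof below needs no measures, moduli spaces or induction on the
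topology, and it never asks which coordinates give connected curves.
Given a multicurve of length at most $L$, we take a simple closed
geodesic crossing all of its components and twist it many times around
each of them, storing the weights in the numbers of twists. The result is
automatically simple and connected, and it has length $O(L)$. It is
nearly tangent to every component of the multicurve, and a geodesic of
length $O(L)$ has room for only boundedly many such near tangencies. So
it determines the multicurve up to boundedly many choices. The individual
tools are familiar and are credited where they appear. We have not found
this encoding in the literature.

Section~\ref{background} recalls three classical facts.
Section~\ref{torus} illustrates the idea on the punctured torus, and is
not needed afterwards. Section~\ref{general} proves \eqref{main} for all
surfaces at once.

\medskip
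\noindent{\bf Notation.} From now on a \emph{curve} is an unoriented
simple closed geodesic which is not a boundary component, and $\N$ counts
curves. This changes $\N$ by at most $b$. Length is denoted by $\ell$ and
geometric intersection number by $i(\cdot,\cdot)$. Crossing angles are
taken in $(0,\pi/2]$. All constants, and the meaning of ``large $L$'',
depend only on $S$.

\section{Background}\label{background}

Let $S_0$ be the compact surface obtained from $S$ by removing the
standard open neighborhood of area $1$ of each cusp. We regard the
universal cover of $S$ as a convex subset of the upper half-plane.

\begin{theorem}\label{core}
Every curve lies in the interior of $S_0$. There is an $\varepsilon>0$
such that every nontrivial deck transformation moves every point lying
over $S_0$ by at least $\varepsilon$. In particular, every curve has
length at least $\varepsilon$.
\end{theorem}

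\begin{proof}
A removed neighborhood is the quotient of $\{\operatorname{Im}z>1\}$ by
$z\mapsto z+1$. A semicircle which reaches height $1$ crosses its own
translate, so it is not a lift of a simple geodesic. The existence of
$\varepsilon$ follows from the compactness of $S_0$.
\end{proof}

\begin{theorem}[Dehn, Thurston]\label{multi}
There are $c_3,c_4>0$ such that $c_3L^d\le\M(L)\le c_4L^d$ for large $L$.
\end{theorem}

\begin{proof}
Fix a pants decomposition, which has $d/2$ curves. Dehn's theorem
\cite[\S1.2]{PH} says that intersection numbers $m_j$ and twisting
numbers $t_j$ identify multicurves with the nonzero vectors
$(m,t)\in\mathbb{Z}_{\ge0}^{d/2}\times\mathbb{Z}^{d/2}$ such that
$t_j\ge0$ whenever $m_j=0$, and the $m_j$ around each pair of pants have
even sum. The number of these vectors of norm at most $R$ has order
$R^d$.

Length is comparable to this norm. Indeed, the multicurve can be drawn
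using $O(\|(m,t)\|)$ arcs of bounded length. Conversely, $\|(m,t)\|$ is
at most a constant times the total intersection number with a fixed
finite family of curves \cite[Expos\'e~6]{FLP}, and each intersection
with a fixed curve costs at least the width of its collar in length.
(See also \cite[\S3]{Mir} for this comparison.)
\end{proof}

\begin{theorem}\label{exists}
For any disjoint curves $\gamma_1,\dots,\gamma_k$, some curve crosses all
of them.
\end{theorem}

\begin{proof}
We follow the proof of \cite[Proposition~3.5]{FM}. Enlarge the collection
to a pants decomposition. Each pair of pants has three, two or one of its
cuffs among the $\gamma_j$. Draw in it, respectively, three disjoint arcs
joining these cuffs in pairs, two parallel arcs joining them, or one
essential simple arc from the cuff to itself. Connect the arcs by two
disjoint strands across each $\gamma_j$, so as to get as few components
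as possible. The two strands across $\gamma_j$ lie in the same component,
since otherwise a half twist would merge their components. As $S$ is
connected, there is only one component. The arcs are essential, so by the
bigon criterion it has intersection number $2$ with each $\gamma_j$.
\end{proof}

\section{The punctured torus}\label{torus}

On the once-punctured torus, multicurves are the nonzero vectors of
$\mathbb{Z}^2$ up to sign, curves are the primitive vectors, and length
is comparable to the Euclidean norm. Here our encoding takes the
following form.

\begin{theorem}
The nonzero vectors of $\mathbb{Z}^2$ of norm at most $L$ inject into the
primitive vectors of norm at most $6L$.
\end{theorem}

\begin{proof}
For each primitive $v$, fix $w\in\mathbb{Z}^2$ with $\det(v,w)=1$ and
$|w|\le|v|$. Send $av$, where $a\ge1$ and $a|v|\le L$, to
\[
u=w+\bigl(a+\lceil 3L/|v|\rceil\bigr)v .
\]
Then $\det(v,u)=1$, so $u$ is primitive, and $3L\le|u|\le6L$. Integer
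solutions $x$ of $\det(x,u)=1$ differ by multiples of $u$, so $v$ is the
only one of norm at most $L$. Thus $u$ determines $v$, and then $a$.
\end{proof}

\section{Arbitrary signature}\label{general}

\begin{theorem}\label{compare}
There is a constant $C$ such that $\M(L)\le 2^{C}\N(CL)$ for large $L$.
\end{theorem}

This gives $2^{-C}\M(L/C)\le\N(L)\le\M(L)$ for large $L$, so
\eqref{main} follows from Theorem~\ref{multi}.

The proof takes three lemmas. The first supplies the analogue of the
vector $w$. It uses the finiteness, up to homeomorphism, of filling
graphs with boundedly many edges, a device familiar from the study of
markings \cite{Webb,Aou}.

\begin{lemma}\label{transversal}
There is an integer $K$ with the following property. For every nonempty
union $\gamma$ of disjoint curves, some curve $\delta$ crosses every
component of $\gamma$ and satisfies
\[
i(\delta,\gamma)\le K,\qquad \ell(\delta)\le K\ell(\gamma).
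\]
\end{lemma}

\begin{proof}
Fix a smooth triangulation of $S_0$, and a number $D$ greater than the
total length of its edges. Given $\gamma$, perturb the triangulation
slightly to make it transverse to $\gamma$. Its edges together with
$\gamma$ form a graph of length at most $\ell(\gamma)+D$ which contains
$\gamma\cup\partial S_0$. All faces of this graph are open disks, since
no component of $\gamma$ lies inside a triangle.

As long as it is possible, erase an edge outside
$\gamma\cup\partial S_0$ which either separates two different faces or
has a free end (in which case erase that end too). The faces remain
disks. When the process stops, each component of $S_0\setminus\gamma$
contains exactly one face. These components have negative Euler
characteristic, so there are $F\le|\chi|$ faces, where $\chi=\chi(S)$.
Forget the vertices of valence two, and call the resulting graph $G$. If
it has $V$ vertices and $E$ edges, then $3V\le2E$, so
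\[
\chi=V-E+F\le -E/3+|\chi|,\qquad\text{and hence}\qquad E\le6|\chi|.
\]
Thus $S_0$ is glued from polygons with at most $12|\chi|$ sides in all,
and $\gamma$ is a union of edges. There are finitely many such gluing
patterns. Hence the pairs $(G,\gamma)$ fall into finitely many classes
under homeomorphisms of $S_0$.

In each class choose one pair $(G',\gamma')$. Choose also a curve
$\delta'$ crossing every component of $\gamma'$ (Theorem~\ref{exists}),
and a closed edge path in $G'$ homotopic to $\delta'$. Let $B$ bound both
$i(\delta',\gamma')$ and the number of steps in the path, over all the
classes.

Now take a homeomorphism carrying the appropriate $(G',\gamma')$ to
$(G,\gamma)$, and let $\delta$ be the curve homotopic to the image of
$\delta'$. Homeomorphisms preserve intersection numbers, so $\delta$
crosses every component of $\gamma$, and $i(\delta,\gamma)\le B$. Also
$\delta$ is homotopic to a path of at most $B$ edges of $G$, so
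\[
\ell(\delta)\le B\,(\ell(\gamma)+D)\le B\,(1+D/\varepsilon)\,\ell(\gamma).
\qedhere
\]
\end{proof}

The second lemma says that twisting produces small angles. It is a form
of the usual estimate for twisting in an annulus, as in \cite[\S2]{MM}.

\begin{lemma}\label{angle}
Let the curve $\delta$ cross each of the disjoint curves
$\gamma_1,\dots,\gamma_k$. One can choose for each $j$ a left or right
Dehn twist $T_j$ about $\gamma_j$ so that the following holds. For every
$n\in\mathbb{Z}^k$, the curve $\delta(n)$ homotopic to
$T_1^{n_1}\cdots T_k^{n_k}(\delta)$ crosses each $\gamma_j$ somewhere at
an angle at most
\[
2\,e^{-(n_j-1)\ell(\gamma_j)/2}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $l=\ell(\gamma_j)$. The lifts of
$\gamma_1,\dots,\gamma_k$ are disjoint lines, no two of which share an
endpoint. Let $A_-,A,A_+$ be three of them crossed consecutively by a
lift $\tilde\delta$ of $\delta$, with $A$ a lift of $\gamma_j$. Choose
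coordinates in which $A$ is the imaginary axis, with $A_-$ on its left
and $A_+$ on its right. The stabilizer of $A$ is generated by
$h(z)=e^{l}z$. Neither $A_-$ nor $A_+$ crosses its image under $h$, so
there are $u,v>0$ such that
\[
\partial A_-\subset[-e^{l}u,-u],\qquad \partial A_+\subset[v,e^{l}v].
\]
After changing coordinates by the reflection $z\mapsto1/\bar z$ if
necessary, we may assume $u\le v$.

Take the twists to be supported in thin disjoint collars and to preserve
their core curves. Remove the lifted collars from the universal cover,
and let $f$ be the lift of $T_1^{n_1}\cdots T_k^{n_k}$ which is the
identity on the remaining region between $A_-$ and $A$. On the region
between $A$ and $A_+$, the map $f$ equals $h^{n_j}$ or $h^{-n_j}$, with
the sign depending only on the direction of $T_j$. Choose the direction
which gives $h^{n_j}$. Then $f$ takes $A_-,A,A_+$ to
$A_-,A,h^{n_j}(A_+)$.

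The two ends of $\tilde\delta$ lie under the semicircles $A_-$ and $A_+$,
so those of $f(\tilde\delta)$ lie under $A_-$ and $h^{n_j}(A_+)$. The
lift of $\delta(n)$ at bounded distance from $f(\tilde\delta)$ therefore
has endpoints $-x$ and $y$ with
\[
0<x\le e^{l}u,\qquad y\ge e^{n_jl}v .
\]
The semicircle from $-x$ to $y$ crosses the imaginary axis, and one of
the angles $\theta$ at the crossing satisfies
$\tan(\theta/2)=\sqrt{x/y}$. Hence
$\theta\le2\sqrt{x/y}\le2e^{-(n_j-1)l/2}$.
\end{proof}

Given $L$, say that a curve $\beta$ \emph{grazes} a curve $\alpha$ if
$\ell(\beta)\le L$ and $\beta$ crosses $\alpha$ somewhere at an angle at
most $2e^{-4L}$. The third lemma is a geometric counterpart of the
theorem of Fine and Wilf \cite{FW} that a long word cannot have two
unrelated short periods. Its proof is the classical small commutator
argument for discrete groups.

\begin{lemma}\label{few}
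For large $L$, every curve $\alpha$ is grazed by at most
$\lceil\ell(\alpha)/L\rceil$ curves.
\end{lemma}

\begin{proof}
Cut $\alpha$ into $\lceil\ell(\alpha)/L\rceil$ arcs of length at most
$L$. It is enough to show that curves $\beta,\beta'$ which graze $\alpha$
at points of the same arc are equal. Lift this arc to a vertical segment
going up from the point $o=\sqrt{-1}$, and write
$\Delta_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Some lift of $\beta$ is
the image of the imaginary axis under the rotation
\[
U=\begin{pmatrix}\cos(\theta/2)&e^{s}\sin(\theta/2)\\
-e^{-s}\sin(\theta/2)&\cos(\theta/2)\end{pmatrix}
\]
about the point $e^so$, where $0\le s\le L$ and $|\theta|\le2e^{-4L}$.
Thus $U^{\pm1}=I+O(e^{-3L})$, and $P=U\Delta_{\ell(\beta)}U^{-1}$ is a
deck transformation whose axis is that lift. Define $P'$ in the same way
from $\beta'$.

The commutator of $P$ and $P'$ is then a product of twelve matrices.
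Eight have the form $I+O(e^{-3L})$. The other four are diagonal, have
norm at most $e^{L/2}$, and have product $I$. Expanding, we get
\[
PP'P^{-1}(P')^{-1}=I+O(e^{2L}e^{-3L})=I+O(e^{-L}),
\]
with an absolute implied constant. For large $L$ this deck transformation
moves $o$ by less than $\varepsilon$. Since $o$ lies over $\alpha$, it is
trivial by Theorem~\ref{core}. Commuting hyperbolic transformations have
the same axis, so $\beta=\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
For each union $\gamma=\gamma_1\cup\dots\cup\gamma_k$ of disjoint curves,
fix once and for all a curve $\delta$ as in Lemma~\ref{transversal} and
twists $T_j$ as in Lemma~\ref{angle}. Let $L$ be large. To a multicurve
$\mu=\sum a_j\gamma_j$ of length at most $L$, assign the curve
\[
\alpha=\delta(n),\qquad\text{where}\quad
n_j=a_j+\left\lceil\frac{8L}{\ell(\gamma_j)}\right\rceil .
\]
Since $a_j\ge1$ and $a_j\ell(\gamma_j)\le L$, we have
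\begin{equation}\label{twists}
(n_j-1)\,\ell(\gamma_j)\ge8L,\qquad n_j\,\ell(\gamma_j)\le10L .
\end{equation}
Up to homotopy, $\alpha$ is obtained from $\delta$ by inserting $n_j$
turns around $\gamma_j$ at each crossing with $\gamma_j$. There are at
most $K$ crossings in all, so with $C=11K$ we get
\[
\ell(\alpha)\le KL+K\cdot10L=CL .
\]

It remains to show that at most $2^C$ multicurves give the same $\alpha$.
By \eqref{twists} and Lemma~\ref{angle}, every $\gamma_j$ grazes
$\alpha$. By Lemma~\ref{few}, at most $C$ curves do so. Hence $\alpha$
leaves at most $2^C$ possibilities for $\gamma$.

Finally, $\alpha$ and $\gamma$ determine $n$, and therefore the weights.
Indeed, suppose that $\delta(n)=\delta(n')$. The twists commute, so
$\delta(q(n-n'))=\delta$ for every integer $q$. If $n_j\ne n'_j$, then
Lemma~\ref{angle} shows that $\delta$ crosses $\gamma_j$ at arbitrarily
small angles. This is impossible, since they cross transversely at
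finitely many points.
\end{proof}

\section{Concluding remarks}

The same proof gives \eqref{main} for the mapping class group orbit of
any one curve $\sigma$, a statement which also follows from \cite{Mir}.
In Lemma~\ref{transversal}, classify the pairs $(G,\gamma)$ under the
homeomorphisms which preserve the orientation and each boundary circle of
$S_0$. There are still finitely many classes. Then take $\delta'$ to be
the image of $\sigma$ under a high power of a pseudo-Anosov map. This is
allowed because the intersection numbers of these images with any fixed
curve tend to infinity \cite[Expos\'e~12]{FLP}. Every $\delta$, and hence
every $\alpha$, now lies in the orbit of $\sigma$.

The argument is wasteful with constants, and it gives only the order of
growth. It recovers neither Mirzakhani's limit nor the uniformity in the
metric obtained in \cite{He}.

\end{document}
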